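# A short proof of Dunster's uniform asymptotics for prolate spheroidal wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster obtained uniform approximations to the prolate spheroidal wave functions and their eigenvalues for $\gamma\to\infty$, $m$ bounded and $n\le 2\gamma(1-\delta)/\pi$. We give a short proof that cites no general turning-point theorem. The change of variable at the turning points is univalent, so Koebe's theorem supplies the uniformity. After its tails are replaced, the eigenfunction is an exact bound state of a perturbed harmonic oscillator, so no connection formulas are needed. The proof also lowers the error $O(\gamma^{-2/3}\log\gamma)$ to $O(\gamma^{-1}\log\gamma)$, or to $O(\gamma^{-1})$ with Hermite functions, and corrects a normalising constant.

## 1. The theorem

For integers $0\le m\le n$, let $\lambda=\lambda_n^m(\gamma^2)$ be the eigenvalue and $y$ the eigenfunction of
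$$
((1-x^2)y')'+\Big(\lambda+\gamma^2(1-x^2)-\frac{m^2}{1-x^2}\Big)y=0. \tag{1}
$$
Put $k=n-m$. We use only the basic Sturm–Liouville facts: $y=|1-x^2|^{m/2}u(x)$, where $u$ is entire, is even or odd, and has exactly $k$ zeros in $(-1,1)$. We normalise by
$$
u(1)>0,\qquad \int_0^1y^2\,dx=\Lambda:=\frac{(n+m)!}{(2n+1)(n-m)!}.
$$
Up to sign conventions, $y$ is the angular function $\mathrm{Ps}_n^m$ on $(-1,1)$ and the radial function $Ps_n^m$ on $(1,\infty)$.

Multiplying (1) by $y$ and integrating shows that $\lambda+\gamma^2>0$. Write $\lambda+\gamma^2=\gamma^2\sigma^2$ with $\sigma>0$, and set
$$
f(x)=\frac{x^2-\sigma^2}{1-x^2},\qquad D(x)=(1-x^2)(x^2-\sigma^2).
$$
For $\sigma<1$ define
$$
A=A(\sigma)=\int_0^\sigma|f|^{1/2},\qquad B=\int_\sigma^1f^{1/2},\qquad \alpha=2\sqrt{A/\pi},\qquad \nu=\tfrac12\gamma\alpha^2 .
$$
The variables $\xi$ (for $x>\sigma$) and $\zeta$ (for $|x|<1$) are given by
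$$
\xi=\Big|\int_1^x|f|^{1/2}\Big|,\qquad \int_0^\zeta|\tau^2-\alpha^2|^{1/2}d\tau=\int_0^x|f|^{1/2}. \tag{2}
$$
Thus $\zeta(\sigma)=\alpha$. The corresponding amplitudes are
$$
X=\xi^{1/2}|D|^{-1/4},\qquad Z=\big((\zeta^2-\alpha^2)/D\big)^{1/4}.
$$

We use the Bessel functions $J_m,Y_m,I_m,K_m$ and the parabolic cylinder functions $U,\overline U$ in the notation of [3]. For $(v,\bar v)=(J_m,-Y_m)$ or $(U,\overline U)$, the usual envelope $\operatorname{env}v$ equals $\sqrt2\,v$ from the recessive end ($0$ or $+\infty$, respectively) up to the first point where $v=\bar v$. From there on it equals $(v^2+\bar v^2)^{1/2}$.

**Theorem.** *Fix $m_0$ and $0<\sigma_0<b<1$. As $\gamma\to\infty$, statements (a)–(c) hold uniformly in $x$ and in all $m,n$ with $m\le m_0$ and $\sigma\le\sigma_0$.*

**(a)** $\gamma A(\sigma)=\frac\pi2\big(n-m+\frac12\big)+O(\gamma^{-1})$.

**(b)** *With $c=\lim_{x\downarrow1}y(x)/J_m(\gamma\xi)>0$,*
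$$
y=cX\big[J_m(\gamma\xi)+O(\gamma^{-1})\operatorname{env}J_m(\gamma\xi)\big]\qquad(1<x<\infty), \tag{3}
$$
$$
y=cX\,I_m(\gamma\xi)\big[1+O(\gamma^{-1})\big]\qquad(b\le x<1). \tag{4}
$$

**(c)** *Let $(\mu,\varepsilon)$ be either $\big(\nu,\ \gamma^{-1}\log(2/\alpha)\big)$ or $\big(k+\frac12,\ \gamma^{-1}\big)$. Put*
$$
q=\pi\sqrt{2\gamma}\;\gamma^{\mu-\nu}(\nu/e)^\nu e^{-2\gamma B},
$$
$$
p=\int_0^bZ^2\,U(-\mu,\zeta\sqrt{2\gamma})^2\,dx+q\int_b^1X^2I_m(\gamma\xi)^2\,dx .
$$
*Then, for $0\le x\le b$,*
$$
y=(\Lambda/p)^{1/2}Z\big[U(-\mu,\zeta\sqrt{2\gamma})+O(\varepsilon)\operatorname{env}U(-\mu,\zeta\sqrt{2\gamma})\big], \tag{5}
$$
*and*
$$
c=(\Lambda q/p)^{1/2}\,[1+O(\varepsilon)]. \tag{6}
$$

**(d)** *Fix $\delta\in(0,1)$. If $A(\sigma_0)>1-\delta$ and $\gamma$ is large, then $m\le m_0$ and $n\le2\gamma(1-\delta)/\pi$ imply $\sigma\le\sigma_0$.*

Since $A(\sigma_0)\to1$ as $\sigma_0\to1$, part (d) shows that (a)–(c) hold throughout Dunster's range. By (a), $\alpha^2\ge1/(2\gamma)$ for large $\gamma$, so always $\varepsilon=O(\gamma^{-1}\log\gamma)$. For $\mu=k+\frac12$, the function $U$ is a Hermite function.

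## 2. Previous work and what is new

The best previous result I know for this range is that of Dunster [1, §6]. He has (a), (b), formula (5) for $\mu=\nu$ with error $O(\gamma^{-2/3}\log\gamma)$, and a version of (6). Recent applications such as [2] still quote his formulas, and I know of no other proof of the full result.

Among related results, Bonami and Karoui [6] give Bessel approximations for $m=0$ in the opposite regime $\lambda>0$. Extending work of Osipov, they also locate the eigenvalues to within about one level spacing by Sturm comparison. Ogilvie [7] gives rigorous large-parameter asymptotics for the Lamé, Mathieu and spheroidal equations. Dong, Miller and Young [8] prove a Bohr–Sommerfeld rule that is uniform down to the bottom of a smooth well on the line. They estimate the change of variable and its first three derivatives directly.

**The main contribution here is the proof.** It replaces the machinery of [1] as follows.

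| Task | In [1] | Here |
|---|---|---|
| Uniformity as the turning points coalesce | Olver's two-turning-point theory [5] | An inclusion of two polygons, and Koebe's theorem |
| Error bounds | Olver's Liouville–Green, simple-pole and two-turning-point theorems [4, 5] | One Volterra lemma, proved below |
| Eigenvalue | Floquet solutions, complex Liouville–Green expansions, matching at infinity, the fixed-$n$ expansion, and a continuity argument | Counting zeros, and min–max |
| Joining the angular formulas | Dominant solutions, connection formulas, and large-order asymptotics of $U,\overline U,U',\overline U'$ | Attaching an elementary tail |

There are two by-products: the smaller error in (5), and a corrected constant in (6). Section 5 compares the statements exactly.

The variables (2) and the Volterra method are classical [4, 5], as is the practice of tracing the conformal image of a Liouville variable. I have not seen Koebe's theorem used to obtain uniformity in this setting. That a small shift of the parameter of $U$ should sharpen the error is suggested, but not pursued, in [1, §4].

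**Results used without proof.** We use Sturm's comparison theorem, the behaviour at $0$ and $\infty$ of Bessel functions of fixed order, and the following classical facts.

* **Koebe's distortion theorem.** If $h$ is holomorphic and injective in the unit disc, then
$$
\frac{1-|x|}{(1+|x|)^3}\le\Big|\frac{h'(x)}{h'(0)}\Big|\le\frac{1+|x|}{(1-|x|)^3}.
$$
* **Oscillation and min–max.** Let $V$ be piecewise continuous on $\mathbb R$ and tend to $+\infty$ at both ends. Let $E_0<E_1<\cdots$ be the eigenvalues of $-d^2/d\zeta^2+V$. The eigenfunction for $E_j$ has exactly $j$ zeros, and $E_j$ is monotone in $V$. For $V=\Omega^2\zeta^2$ we have $E_j=(2j+1)\Omega$.
* **Parabolic cylinder functions.** For fixed $\mu>0$, the functions $U(-\mu,z)$ and $\overline U(-\mu,z)$ solve $v''=(z^2/4-\mu)v$. As $z\to+\infty$, we have $U\sim z^{\mu-1/2}e^{-z^2/4}$, $U'\to0$ and $\overline U\to+\infty$. They satisfy the Nicholson-type identity ([9]; [3, §12.12])
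$$
U^2+\overline U^2=\frac{2^{3/2}}\pi\,\Gamma(\mu+\tfrac12)\int_0^\infty\frac{e^{-2\mu t+\frac12z^2\tanh t}}{\sqrt{\sinh 2t}}\,dt. \tag{7}
$$

Identity (7) is elementary to check. Both sides solve $P'''=(z^2-4\mu)P'+zP$, and their initial values agree by beta integrals.

## 3. Three lemmas

Below, $C$ and all implied constants depend only on the fixed quantities.

If $t(x)$ is a change of variable, the substitution $W=|(1-x^2)t'|^{1/2}y$ turns (1) into
$$
\frac{d^2W}{dt^2}=\frac{\gamma^2f+g+\frac12\{t,x\}}{t'^2}\,W, \tag{8}
$$
where
$$
g=\frac{m^2-1}{(1-x^2)^2},\qquad \{t,x\}=\frac{t'''}{t'}-\frac32\Big(\frac{t''}{t'}\Big)^2 .
$$

### The change of variable

**Lemma 1.** *Fix $r<1$. Uniformly for $0<\sigma<1$ and $-r\le x\le r$, we have $\zeta'\asymp1$ and $Z\asymp1$. As a function of $\zeta$, $W=y/Z$ satisfies*
$$
W''=\big[\gamma^2(\zeta^2-\alpha^2)+\psi(\zeta)\big]W,\qquad \psi=O(1),\quad \psi(\zeta)-\psi(0)=O(\zeta^2). \tag{9}
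$$

*Proof.* On the upper half-plane $\mathbb H$, consider the Schwarz–Christoffel maps
$$
F(x)=\int_0^x\sqrt{\frac{\sigma^2-t^2}{1-t^2}}\,dt,\qquad G(\zeta)=\int_0^\zeta\sqrt{\alpha^2-\tau^2}\,d\tau,
$$
with both roots positive at $0$. Let $\Sigma$ be the half-strip $\{|\operatorname{Re}w|\le A,\ \operatorname{Im}w\le0\}$.

Along the positive real axis, $G$ runs from $0$ to $A$ and then straight down to infinity. The map $F$ runs from $0$ to $A$, down to $A-iB$, and then horizontally to the right. The negative axis gives the mirror images. At infinity, $G\sim-i\zeta^2/2$ and $F\sim x$. By the argument principle both maps are injective, they extend to homeomorphisms of the closures, and
$$
F(\mathbb H)=\{\operatorname{Im}w>-B\}\setminus\Sigma\ \subset\ \mathbb C\setminus\Sigma=G(\mathbb H).
$$
Hence $G^{-1}\circ F$ maps $\mathbb H$ injectively into $\mathbb H$. Its boundary values on $(-1,1)$ are the real, odd, strictly increasing function $\zeta$ of (2). By Schwarz reflection, **$\zeta$ is holomorphic and injective in the unit disc**.

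Differentiating $G(\zeta)=F(x)$ gives $(\zeta^2-\alpha^2)\zeta'^2=f$. Hence $Z=((1-x^2)\zeta')^{-1/2}$ and
$$
\zeta'(0)^{-2}=\frac{\alpha^2}{\sigma^2}=\frac4\pi\int_0^1\sqrt{\frac{1-s^2}{1-\sigma^2s^2}}\,ds\in[1,4/\pi].
$$
On each smaller disc, Koebe's theorem now bounds $|\zeta'|$ above and below independently of $\sigma$. Cauchy's estimates then bound the higher derivatives. By (8), the equation in (9) holds with $\psi=(g+\frac12\{\zeta,x\})/\zeta'^2$. This is an even holomorphic function of $x$, uniformly bounded on each smaller disc. So it differs from its value at $0$ by $O(x^2)=O(\zeta^2)$. ∎

### Comparison of solutions

Let $v,\bar v$ be real solutions of $v''=Qv$ on an interval with a distinguished end $s_*$, possibly infinite. Suppose that both are positive near $s_*$ and that $v/\bar v\to0$ there. Let $\omega$ be the absolute value of their Wronskian, and write
$$
v+i\bar v=Me^{i\theta},\qquad M>0,\qquad \theta(s_*)=\pi/2 .
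$$
Then $|\theta'|=\omega/M^2$, and $\theta$ decreases away from $s_*$. Define the continuous positive weight
$$
N=v\ \text{ where }\theta\ge0,\qquad N=M\ \text{ where }\theta\le0 .
$$
The envelope of $v$ is $\sqrt2\,v$ where $\theta\ge\pi/4$ and $M$ elsewhere. Thus $|v|\le N\le\operatorname{env}v$.

**Lemma 2.** *Let $\phi$ be piecewise continuous, with $\mathcal E=\omega^{-1}\int|\phi|NM<\infty$. If $W''=(Q+\phi)W$ and $W/v\to1$ at $s_*$, then*
$$
|W-v|\le(e^{\mathcal E}-1)N .
$$
*If $\theta>0$ everywhere, $NM$ may be replaced by $v\bar v$ in the definition of $\mathcal E$.*

*Proof.* Consider the variation-of-constants equation
$$
w(s)=v(s)+\int_{s_*}^s\mathcal K(s,t)\phi(t)w(t)\,dt,\qquad \mathcal K=\pm\frac{v(s)\bar v(t)-\bar v(s)v(t)}\omega .
$$
We always have $\omega|\mathcal K|\le M(s)M(t)$. If $\theta(s)\ge0$ and $t$ lies between $s$ and $s_*$, then $0\le\bar v(s)v(t)\le v(s)\bar v(t)$, so $\omega|\mathcal K|\le v(s)\bar v(t)$. In every case, therefore, $\omega|\mathcal K|\le N(s)M(t)$.

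The $j$-th term of the Neumann series is thus at most $N(s)\mathcal E(s)^j/j!$ in absolute value, where $\mathcal E(s)$ is the part of $\mathcal E$ between $s_*$ and $s$. Its sum $w$ solves the perturbed equation, obeys the stated bound, and has $w/v\to1$ at $s_*$.

Near $s_*$, $(W/w)'$ is a constant multiple of $w^{-2}$. But $w^{-2}\sim v^{-2}=|(\bar v/v)'|/\omega$ is not integrable there. Since $W/w\to1$, the constant is zero and $W=w$. ∎

### The parabolic cylinder weight

**Lemma 3.** *Let $\mu>0$. Take $v=U(-\mu,z)$, $\bar v=\overline U(-\mu,z)$ and $Q=z^2/4-\mu$ on $[0,\infty)$, with $s_*=\infty$. Then*
$$
NM\le\frac{\omega}{|Q|^{1/2}},\qquad \int_0^TN^2\,dz\le3\int_0^TU^2\,dz\quad\text{for }T\ge2\sqrt\mu .
$$

*Proof.* The integrand in (7) is increasing and log-convex in $z\ge0$. By Hölder's inequality so is $M^2$. Hence $M'\ge0$ and $M''\ge0$.

In polar form, the differential equation gives $M''=QM+\omega^2M^{-3}$. Where $Q<0$, the inequality $M''\ge0$ therefore reads $M^2\le\omega|Q|^{-1/2}$. This proves the first bound there.

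Next, differentiation shows that
$$
U'^2-QU^2=\int_z^\infty Q'U^2>0.
$$
On the half-line $Q\ge0$, then, $U'$ does not vanish, so $U>0$ and $-U'>Q^{1/2}U$. Differentiating $U=M\cos\theta$ gives
$$
Q^{1/2}U<-U'=\frac\omega M\sin\theta-M'\cos\theta\le\frac\omega M\sin\theta .
$$
Thus $\theta>0$ and $N=U$ on this half-line, and the first bound follows there too.

For the second bound, we need only consider the interval where $\theta<0$, which lies in $[0,2\sqrt\mu]$. Since $dz=M^2d\theta/\omega$, it suffices to show that
$$
\int_{\theta(0)}^0M^4(3\cos^2\theta-1)\,d\theta\ge0\qquad\text{if }\theta(0)<0 .
$$
This follows by integration by parts, because $M^4$ is increasing and
$$
\int_{-s}^0(3\cos^2\theta-1)\,d\theta=\tfrac14(2s+3\sin2s)\ge0\qquad(s\ge0).\qquad∎
$$

## 4. Proof of the theorem

### Step 1. The Bessel approximations (b)

Take $t=\xi$ in (8), so that $W=|D|^{1/4}y$ and
$$
\{\xi,x\}=\tfrac12(f'/f)'-\tfrac18(f'/f)^2.
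$$
The function $f$ has a simple pole at $1$, and its zeros stay away from $[b,\infty)$. Hence, for $b\le x\le2$,
$$
g+\tfrac12\{\xi,x\}=\frac{m^2-\frac14+O(|x-1|)}{4(x-1)^2},\qquad \frac{\xi^2}{|f|}=4(x-1)^2\big(1+O(|x-1|)\big),
$$
and $\xi^2\asymp|x-1|$. For $x\ge2$ we have $g+\frac12\{\xi,x\}=O(x^{-4})$, $|f|\asymp1$ and $\xi\asymp x$. Therefore
$$
\frac{d^2W}{d\xi^2}=\Big[\pm\gamma^2+\frac{m^2-\frac14}{\xi^2}+\phi\Big]W,\qquad \phi=O\big((1+\xi)^{-2}\big),
$$
with the plus sign for $x<1$ and the minus sign for $x>1$.

Apply Lemma 2 to $W/c$, with $s_*=0$ and
$$
(v,\bar v)=\xi^{1/2}(J_m,-Y_m)(\gamma\xi)\quad\text{or}\quad(v,\bar v)=\xi^{1/2}(I_m,K_m)(\gamma\xi).
$$
Since $\xi^2\sim|D|\sim2(1-\sigma^2)|x-1|$ as $x\to1$, the ratio $W/v$ has the same positive limit $c$ from both sides.

The Wronskians are $2/\pi$ and $1$. In the first case $\gamma NM$, and in the second $\gamma v\bar v$, is a continuous function of $\gamma\xi$ that depends only on $m$. It tends to $0$ at $0$ and has a finite limit at infinity, so it is bounded. Thus $\mathcal E=O(\gamma^{-1})$, which proves (3) and (4).

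In particular, all $k$ zeros of $y$ in $(-1,1)$ lie in $(-b,b)$.

### Step 2. Attaching a tail

From now on $W=y/Z$ as in (9), and $z=\zeta\sqrt{2\gamma}$. Let $\mu>0$ be any number with $\mu=\nu+O(\gamma^{-1})$. For $\zeta\ge\zeta(b)$ set
$$
R=\sqrt{\zeta^2-\alpha^2},\qquad S=\int_\alpha^\zeta R,\qquad L=(\nu/e)^{\nu/2}(2\gamma)^{-1/4}z^{\mu-\nu}R^{-1/2}e^{-\gamma S}.
$$
By Lemma 1, $\zeta(b)-\alpha\asymp1$, so $R\asymp\zeta$. We have
$$
\frac{L'}L=-\gamma R-\frac{\zeta}{2R^2}+\frac{\mu-\nu}\zeta=O(\gamma\zeta).
$$
Differentiating again and using $R/\zeta=1+O(\zeta^{-2})$ gives
$$
\frac{L''}L=\gamma^2R^2-2\gamma(\mu-\nu)\frac R\zeta+O(\zeta^{-2})=\gamma^2\zeta^2-2\gamma\mu+O(\zeta^{-2}). \tag{10}
$$
Also $S=\frac12\zeta R-\frac12\alpha^2\log((\zeta+R)/\alpha)$. Hence, as $\zeta\to\infty$ with the parameters fixed,
$$
L\sim z^{\mu-1/2}e^{-z^2/4}\sim U(-\mu,z). \tag{11}
$$

On $b\le x\le(1+b)/2$ we have $\xi=B-S\asymp1$. Inserting $I_m(s)=(2\pi s)^{-1/2}e^s(1+O(1/s))$ in (4) gives
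$$
W=c\,(2\pi\gamma)^{-1/2}R^{-1/2}e^{\gamma(B-S)}\big(1+O(\gamma^{-1})\big).
$$
On this interval $z^{\mu-\nu}=\gamma^{(\mu-\nu)/2}(1+O(\gamma^{-1}))$. By the definition of $q$, we may therefore write
$$
W=d\,Le^{\rho},\qquad d:=c/\sqrt q,\qquad \rho=O(\gamma^{-1}).
$$
The corresponding $\zeta$-interval has length $\asymp1$. By the mean value theorem it contains a point $\zeta_1$ with $\rho'(\zeta_1)=O(\gamma^{-1})$.

Keep $W$ on $[-\zeta_1,\zeta_1]$. For $\zeta\ge\zeta_1$, replace it by $d\,Le^{\tilde\rho}$, where
$$
\tilde\rho(\zeta)=\rho(\zeta_1)+\rho'(\zeta_1)\big(1-e^{\zeta_1-\zeta}\big),
$$
and extend by parity. The resulting function $\widetilde W$ is $C^1$, lies in $L^2(\mathbb R)$, and has exactly $k$ zeros. On the tail,
$$
\frac{\widetilde W''}{\widetilde W}-\frac{L''}L=2\tilde\rho'\,\frac{L'}L+\tilde\rho''+\tilde\rho'^2=O(\zeta e^{-\zeta}).
$$
By (9) and (10), on the whole line
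$$
\widetilde W''=(\gamma^2\zeta^2-2\gamma\mu+\phi)\widetilde W,\qquad
\phi=\begin{cases}\psi+2\gamma(\mu-\nu),&|\zeta|<\zeta_1,\\ O(\zeta^{-2}),&|\zeta|>\zeta_1.\end{cases} \tag{12}
$$
By (11),
$$
\lim_{\zeta\to\infty}\widetilde W/U(-\mu,z)=d\,\big(1+O(\gamma^{-1})\big). \tag{13}
$$

### Step 3. The eigenvalue (a)

Take $\mu=\nu$. Since $\widetilde W$ has $k$ zeros, $2\gamma\nu$ is the eigenvalue $E_k$ for the potential $\gamma^2\zeta^2+\phi$. By (9), (12) and $\zeta_1\asymp1$, we have $|\phi-\psi(0)|\le C\zeta^2$ on $\mathbb R$. Comparison with two harmonic oscillators gives
$$
(2k+1)\sqrt{\gamma^2-C}\ \le\ 2\gamma\nu-\psi(0)\ \le\ (2k+1)\sqrt{\gamma^2+C}.
$$
Since $\nu=O(\gamma)$, it follows that $k=O(\gamma)$ and
$$
2\gamma\big(\nu-k-\tfrac12\big)=\psi(0)+O\Big(\frac{2k+1}\gamma\Big)=O(1). \tag{14}
$$
This is (a), because $\gamma A=\pi\nu/2$. It also shows that Step 2 applies with $\mu=k+\frac12$.

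### Step 4. The parabolic cylinder approximation and the constants (c)

For either choice of $\mu$, put $a=\sqrt{2\mu/\gamma}$. Then $a^2=\alpha^2+O(\gamma^{-2})$, so $\zeta(b)-a\asymp1$. Apply Lemma 2 to (12) on $[0,\infty)$, with $(v,\bar v)=(U,\overline U)(-\mu,z)$. By Lemma 3,
$$
\mathcal E\le\frac1\gamma\int_0^\infty\frac{|\phi(\zeta)|}{|\zeta^2-a^2|^{1/2}}\,d\zeta .
$$
The range $\zeta>\zeta_1$ contributes $O(1)$ to the integral. On $[0,\zeta_1]$ there are two cases.

* If $\mu=\nu$, then $a=\alpha$ and $\phi=O(1)$. The contribution is at most $C\big(\frac\pi2+\operatorname{arccosh}(\zeta_1/\alpha)\big)=O(\log(2/\alpha))$.
* If $\mu=k+\frac12$, then (14) gives $\phi=\psi-\psi(0)+O(a^2)=O(\zeta^2+a^2)$. The integrand is $O(|\zeta-a|^{-1/2})$, so the contribution is $O(1)$.

In both cases $\mathcal E=O(\varepsilon)$. Together with (13), this gives
$$
y=dZ\big[U(-\mu,z)+O(\varepsilon)N\big]\qquad(0\le x\le b). \tag{15}
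$$

It remains to find $d$. Let $y_0=ZU(-\mu,z)$ on $[0,b]$ and $y_0=\sqrt q\,XI_m(\gamma\xi)$ on $(b,1)$. Then $\|y_0\|^2=p$ in $L^2(0,1)$. On $[0,b]$ we have $Z\asymp1$ and $\zeta'\asymp1$, so the second bound of Lemma 3 gives $\int_0^bZ^2N^2dx\le Cp$. By (4) and (15),
$$
\|y/d-y_0\|\le C\varepsilon\|y_0\| .
$$
Since $\|y\|^2=\Lambda$, we obtain $d=(\Lambda/p)^{1/2}(1+O(\varepsilon))$. Now (15) gives (5), and $c=d\sqrt q$ gives (6).

### Step 5. The range of $n$ (d)

Suppose that $n\le2\gamma(1-\delta)/\pi$ but $\sigma>\sigma_0$. In (8), use the variable $\zeta$ belonging to $\sigma_0$, and put $\alpha_0=2\sqrt{A(\sigma_0)/\pi}$. Increasing $\sigma$ decreases $f$ on $(-1,1)$. So, by the bound on $\psi$ in Lemma 1, on $|\zeta|\le\alpha_0$ the transformed equation is $W''=VW$ with
$$
V\le\gamma^2(\zeta^2-\alpha_0^2)+C .
$$
For large $\gamma$,
$$
(2k+5)\gamma\le\tfrac4\pi(1-\delta)\gamma^2+5\gamma<\gamma^2\alpha_0^2-C .
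$$
Thus $V<\gamma^2\zeta^2-(2k+5)\gamma$.

The Hermite function of degree $k+2$, suitably scaled, solves $h''=(\gamma^2\zeta^2-(2k+5)\gamma)h$. Its $k+2$ zeros lie between its turning points, and hence in $|\zeta|<\alpha_0$. Sturm's comparison theorem now gives $y$ at least $k+1$ zeros in $(-1,1)$, a contradiction. The theorem is proved. ∎

## 5. Comparison with Dunster's printed statement

This section is not used in the proof. Dunster's main results are formulas (6.4), (6.5), (6.8) and (6.9) of [1], in which $1-\delta_0$ is our $b$. His (6.4) is (a). The other three involve the constants $p$ and $q$.

**His $q$ must be multiplied by $2\gamma$.** Formula (6.7) of [1] contains the factor $(\pi^2/(2\gamma))^{1/2}$, where our $q$ for $\mu=\nu$ has $(2\pi^2\gamma)^{1/2}$. There is an independent check. For $m=n=0$ we have $\sigma^2=\gamma^{-1}+O(\gamma^{-2})$ and
$$
B=1-\tfrac12\sigma^2\big(\log(4/\sigma)+\tfrac12\big)+o(\sigma^2).
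$$
The theorem then gives
$$
y(1)^2/y(0)^2\sim q\sim4\pi\gamma e^{-2\gamma}.
$$
This agrees with the endpoint value derived from Fuchs's work and checked numerically in [2, Proposition 3.4]. The printed constant would give $2\pi e^{-2\gamma}$.

**His (6.9) holds as printed, with the smaller error.** Apply (4) with $b$ replaced by a fixed $b_0\in(\sigma_0,b)$. The exponential growth of $I_m$ shows that $\int_b^1X^2I_m^2\,dx$ is exponentially smaller than
$$
\int_{b_0}^bX^2I_m^2\,dx\le2\Lambda/c^2\asymp p/q .
$$
So the term of $p$ containing $q$ is exponentially small relative to $p$, and the missing factor does not affect (5).

**His (6.5) and (6.8) hold with error $O(\gamma^{-1})$ when $p$ and $q$ are taken at $\mu=k+\frac12$.** This follows by inserting (6) in (3) and (4). With $\mu=\nu$ and the corrected $q$, they hold with error $O(\gamma^{-1}\log(2/\alpha))$.

That logarithm cannot be removed. For $m=n=0$, the classical expansion $\gamma^2\sigma^2=\gamma-\frac34+O(\gamma^{-1})$ [3, §30.9] and $\alpha^2=\sigma^2+\sigma^4/8+O(\sigma^6)$ give
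$$
\nu=\frac12-\frac5{16\gamma}+O(\gamma^{-2}).
$$
Passing from $\mu=\frac12$ to $\mu=\nu$ multiplies $q$ by $\gamma^{\nu-1/2}$. It multiplies $p$ by $1+O(\gamma^{-1})$, because $U(-\mu,\cdot)$ depends smoothly on $\mu$ in $L^2(0,\infty)$. Hence, for $\mu=\nu$,
$$
(\Lambda q/p)^{1/2}=c\Big(1-\frac{5\log\gamma}{32\gamma}+O(\gamma^{-1})\Big).
$$

Thus the theorem contains all the results of [1, §6], with the same ranges and errors at least as small. It changes the constant in the two Bessel formulas only where a change is necessary.
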